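# A short proof of the linear–affine Blaschke–Petkantschin formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dare, Kiderlen and Thäle determined the distribution of the intersection of a uniform linear subspace of $\mathbb R^n$ with an affine flat that carries a rotation invariant weight. We give a one-page proof of their formula, with the exact constant and in all dimensions. We describe a flat by its linear span and its pole in that span. Intersecting the flat with a linear subspace then projects the pole orthogonally, and the formula follows by integrating out the discarded component. The same computation gives the version with a fixed linear subspace, and it extends to weights that are not rotation invariant.

## 1. The theorem

Let $G(n,k)$ and $A(n,k)$ be the spaces of $k$-dimensional linear subspaces and of $k$-dimensional affine subspaces ($k$-flats) of $\mathbb R^n$. Let $\nu_k$ be the unique rotation invariant probability measure on $G(n,k)$. It is invariant under all of $O(n)$. The measure $\mu_k$ on $A(n,k)$ is defined by

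$$
\int_{A(n,k)} g\,d\mu_k=\int_{G(n,k)}\int_{M^\perp} g(M+x)\,dx\,\nu_k(dM).
$$

The same objects formed inside a linear subspace $L$ are denoted by $A(L,k)$ and $\mu_k^L$. We write $|E|$ for the distance of a flat $E$ from the origin, and $\omega_k$ for the surface area of the unit sphere in $\mathbb R^k$, with $\omega_1=2$. All functions are Borel and non-negative. Integrals may be infinite, and Tonelli's theorem justifies every change in the order of integration.

Fix integers $0\le\gamma<q<n$ and put

$$
m=n-q+\gamma .
$$

Rotations act transitively on the $m$-flats at a given distance from the origin. So the rotation invariant functions on $A(n,m)$ are those of the form $H(E)=h(|E|)$. For such a function let

$$
J_H(r)=\int_0^1 h(rz)\,z^q(1-z^2)^{\frac{n-q}{2}-1}\,dz .
$$

We set $f(E\cap L)=0$ when $E\cap L$ is not a $\gamma$-flat. The proof shows that this happens only on a null set.

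**Theorem 1** (Dare, Kiderlen and Thäle [3, Theorems 4.1 and 4.5]). *Let $H:A(n,m)\to[0,\infty)$ be measurable and rotation invariant.*

*(a) For every measurable $f:A(n,\gamma)\to[0,\infty)$,*

$$
\int_{G(n,q)}\int_{A(n,m)} f(E\cap L)H(E)\,\mu_m(dE)\,\nu_q(dL)
= D\int_{A(n,\gamma)} f(F)\,|F|^{-(n-q)}J_H(|F|)\,\mu_\gamma(dF),
$$

*where*

$$
D=\frac{\omega_{\gamma+1}\,\omega_{q-\gamma}\,\omega_{n-q}}{\omega_{m+1}\,\omega_{n-\gamma}} .
$$

*(b) For every $L\in G(n,q)$ and every measurable $f:A(L,\gamma)\to[0,\infty)$,*

$$
\int_{A(n,m)} f(E\cap L)H(E)\,\mu_m(dE)
=\frac{\omega_{\gamma+1}\,\omega_{n-q}}{\omega_{m+1}}\int_{A(L,\gamma)} f(F)\,J_H(|F|)\,\mu^L_\gamma(dF).
$$

Part (a) is the main theorem of [3].

### Previous work

The proof in [3] is the only earlier proof of the general statement that I know. It replaces $L$ by an auxiliary affine flat and then uses:

- the affine Blaschke–Petkantschin formula for pairs of flats [7, Theorem 7.2.8], which introduces a power of a subspace determinant;
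- a moment formula for subspace determinants [3, Lemma 3.2], which rests on lemmas of Rataj [5] and of Hug, Schneider and Schuster [4];
- a spherical integration formula of Auneau and Jensen [1];
- a cancellation between long products of gamma factors, to identify $D$.

Part (b) is deduced there from (a) by a further Blaschke–Petkantschin formula.

Earlier, Baci, Bonnet and Thäle [2, Lemma 3.1] found the law of $|E\cap L|$ for a fixed flat $E$ when $\gamma=0$, that is, when the intersection is a point. They did so by passing to the linear span of $E$. Sönmez, Spanos and Thäle [8] extended the intersection probabilities of [3] to hyperbolic space by rewriting that problem in Euclidean terms.

### What is new

The contribution of this note is the proof in Section 2. It obtains (a) and (b) from one computation, using only invariance and uniqueness of the measures $\nu_k$, polar coordinates and Tonelli's theorem. None of the four ingredients listed above is needed, and no determinant appears. The five factors of $D$ arise directly from polar coordinates, and their values are never used. Section 3 also removes the invariance assumption on $H$, an extension that I have not seen stated before.

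The idea of passing to the span is shared with [2]. Describing a hyperplane by its pole is classical. For flats of any dimension, the corresponding coordinates underlie Rubin's quasi-orthogonal inversion of affine Grassmannians [6]. I claim no novelty for Lemma 2, which expresses $\mu_k$ in these coordinates, but I prove it in full.

## 2. The proof

For a linear subspace $W$ of dimension $k+1$ and a vector $y\in W\setminus\{0\}$, put

$$
W_y=\{x\in W:\langle x,y\rangle=1\}.
$$

This is a $k$-flat, and we call $y$ its *pole*. Its point nearest to the origin is $y/|y|^2$, so

$$
|W_y|=1/|y| .
$$

Every $k$-flat that misses the origin has this form, with $W$ its linear span.

**Lemma 2.** *For all integers $0\le k<n$ and all measurable $g:A(n,k)\to[0,\infty]$,*

$$
\int_{A(n,k)} g\,d\mu_k=\frac{\omega_{n-k}}{\omega_{k+1}}\int_{G(n,k+1)}\int_W g(W_y)\,\frac{dy}{|y|^{n+1}}\,\nu_{k+1}(dW).
$$

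*Proof.* For $\rho\in O(n)$ we have $\rho(W_y)=(\rho W)_{\rho y}$, so neither side changes when $g$ is replaced by $g\circ\rho$. We may therefore replace $g$ by its average over $O(n)$, which has the form $\psi(|E|)$. Polar coordinates, in $M^\perp$ on the left and in $W$ on the right, turn the two sides into

$$
\omega_{n-k}\int_0^\infty\psi(r)\,r^{n-k-1}\,dr
\qquad\text{and}\qquad
\omega_{n-k}\int_0^\infty\psi(1/s)\,s^{k-n-1}\,ds .
$$

These agree by the substitution $s=1/r$. ∎

*Proof of Theorem 1.* Fix $L\in G(n,q)$.

**Step 1. Intersecting with $L$ projects the pole.** For $\nu_{m+1}$-almost every $W$ we have $W+L=\mathbb R^n$. Indeed, $W$ can be sampled as the span of $m+1$ independent standard Gaussian vectors. Since $m+1\ge n-q$, their projections onto $L^\perp$ almost surely span $L^\perp$.

For such $W$, put

$$
V=W\cap L,\qquad N=W\cap V^\perp .
$$

Then $\dim V=\gamma+1$ and $\dim N=n-q$. Write $y\in W$ as $y=v+w$ with $v\in V$ and $w\in N$. For almost every $y$ we have $v\ne0$. Since $\langle x,y\rangle=\langle x,v\rangle$ for all $x\in V$,

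$$
W_{v+w}\cap L=V_v . \tag{1}
$$

This is a $\gamma$-flat that does not depend on $w$. As $n-m=q-\gamma$, Lemma 2 with $k=m$ gives

$$
\int_{A(n,m)} f(E\cap L)H(E)\,\mu_m(dE)
=\frac{\omega_{q-\gamma}}{\omega_{m+1}}\int_{G(n,m+1)}\int_V f(V_v)\int_N \frac{h(1/|v+w|)}{|v+w|^{n+1}}\,dw\,dv\,\nu_{m+1}(dW). \tag{2}
$$

**Step 2. Integrate out $w$.** Put $r=1/|v|=|V_v|$. Use polar coordinates in $N$ with radius $|w|=r^{-1}\tan\theta$, so that $1/|v+w|=r\cos\theta$. Then

$$
\begin{aligned}
\int_N \frac{h(1/|v+w|)}{|v+w|^{n+1}}\,dw
&=\omega_{n-q}\int_0^{\pi/2}h(r\cos\theta)\,(r\cos\theta)^{n+1}\Big(\frac{\tan\theta}{r}\Big)^{n-q-1}\frac{d\theta}{r\cos^2\theta}\\
&=\omega_{n-q}\,r^{q+1}\int_0^{\pi/2}h(r\cos\theta)\cos^q\theta\,\sin^{n-q-1}\theta\,d\theta\\
&=\omega_{n-q}\,r^{q+1}J_H(r),
\end{aligned}
$$

where the last line substitutes $z=\cos\theta$. So (2) becomes

$$
\int_{A(n,m)} f(E\cap L)H(E)\,\mu_m(dE)
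=\frac{\omega_{q-\gamma}\,\omega_{n-q}}{\omega_{m+1}}\int_{G(n,m+1)}\int_V f(V_v)\,J_H(|V_v|)\,\frac{dv}{|v|^{q+1}}\,\nu_{m+1}(dW). \tag{3}
$$

The inner integral now depends only on $V=W\cap L$.

**Step 3. Read Lemma 2 backwards.** For (a), integrate (3) with respect to $\nu_q(dL)$. Under $\nu_{m+1}\otimes\nu_q$ the law of $V=W\cap L$ is a rotation invariant probability measure, so it is $\nu_{\gamma+1}$. Moreover,

$$
\frac1{|v|^{q+1}}=|V_v|^{-(n-q)}\,\frac1{|v|^{n+1}} .
$$

By Lemma 2 with $k=\gamma$, the result of the integration is therefore

$$
\frac{\omega_{q-\gamma}\,\omega_{n-q}}{\omega_{m+1}}\cdot\frac{\omega_{\gamma+1}}{\omega_{n-\gamma}}\int_{A(n,\gamma)}f(F)\,|F|^{-(n-q)}J_H(|F|)\,\mu_\gamma(dF).
$$

This proves (a).

For (b), keep $L$ fixed. Every orthogonal map of $L$ extends to one of $\mathbb R^n$, so the law of $V=W\cap L$ is invariant under $O(L)$. Hence $V$ is uniform among the $(\gamma+1)$-dimensional subspaces of $L$. Apply Lemma 2 inside $L$, with $(n,k)$ replaced by $(q,\gamma)$. The right side of (3) becomes

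$$
\frac{\omega_{q-\gamma}\,\omega_{n-q}}{\omega_{m+1}}\cdot\frac{\omega_{\gamma+1}}{\omega_{q-\gamma}}\int_{A(L,\gamma)}f(F)\,J_H(|F|)\,\mu^L_\gamma(dF).
$$

This proves (b). ∎

## 3. Two by-products

The proof of Theorem 1 is complete and does not depend on this section.

### Flats at a fixed distance

Identity (1) also gives the law for flats tangent to the unit sphere [3, Theorem 6.2]. In [3] that law is obtained by differentiating the main formula with respect to a cut-off radius. The case $\gamma=0$ is [2, Lemma 3.1].

**Proposition 3.** *Let $E\in A(n,m)$ miss the origin, and let $L$ have law $\nu_q$. Then $|E|^2/|E\cap L|^2$ has the beta distribution with parameters $\frac{\gamma+1}{2}$ and $\frac{n-q}{2}$.*

*Proof.* By rotating and scaling, the law of the ratio does not depend on $E$. So we may take $E$ random and independent of $L$. Take $E=W_y$, where $W$ has law $\nu_{m+1}$ and $y$ is a standard Gaussian vector in $W$. By (1), the ratio equals

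$$
\frac{|v|^2}{|v|^2+|w|^2}.
$$

Given $W$ and $L$, the variables $|v|^2$ and $|w|^2$ are independent and chi-squared, with $\gamma+1$ and $n-q$ degrees of freedom. This is the standard representation of the stated beta law. ∎

### Weights that are not rotation invariant

Let $F=V_v$ be a $\gamma$-flat that misses the origin. The $m$-flats that contain $F$ and miss the origin are exactly the flats $W_{v+w}$ with $V\subset W\in G(n,m+1)$ and $w\in W\cap V^\perp$. Prescribing their distance $t\in(0,|F|)$ from the origin amounts to prescribing $|w|$. Hence the set

$$
\{E\in A(n,m):E\supset F,\ |E|=t\}
$$

is a single orbit of the group $O(V^\perp)$ of orthogonal maps that fix $V$ pointwise. For any measurable $H\ge0$, let $h_F(t)$ be the mean of $H$ over this orbit with respect to Haar probability measure. If $H(E)=h(|E|)$, then $h_F(t)=h(t)$.

**Proposition 4.** *Theorem 1(a) holds for every measurable $H:A(n,m)\to[0,\infty)$, provided $J_H(|F|)$ is replaced by*

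$$
\int_0^1 h_F(|F|z)\,z^q(1-z^2)^{\frac{n-q}{2}-1}\,dz .
$$

*Proof.* Formula (2) holds with $H(W_{v+w})$ in place of $h(1/|v+w|)$. Integrate it over $L$. The pair $(V,W)$ has an $O(n)$-invariant law, and $O(n)$ acts transitively on nested pairs of subspaces of these dimensions. So $(V,W)$ is distributed as $(\rho V^0,\rho W^0)$, where $V^0\subset W^0$ are fixed and $\rho$ is Haar distributed in $O(n)$. With $N^0=W^0\cap(V^0)^\perp$, the left side of (a) thus equals

$$
\frac{\omega_{q-\gamma}}{\omega_{m+1}}\int_{O(n)}\int_{V^0}f(\rho V^0_v)\int_{N^0}\frac{H(\rho W^0_{v+w})}{|v+w|^{n+1}}\,dw\,dv\,d\rho .
$$

Replace $\rho$ by $\rho\kappa$ and average over $\kappa\in O((V^0)^\perp)$. This changes neither the value of the integral nor the flat $F=\rho V^0_v$. It replaces $H(\rho W^0_{v+w})$ by $h_F(1/|v+w|)$. Since $F$ does not depend on $w$, Step 2 applies with $h=h_F$. Since $\rho V^0$ has law $\nu_{\gamma+1}$, Step 3 then finishes the proof as before. ∎
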